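\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\ar}{area}
\DeclareMathOperator{\mom}{mom}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}

\title[Polynomiality for AS-trapezoids]{A short proof of the polynomiality
theorem for alternating sign trapezoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aigner showed that the number of alternating sign trapezoids with a given
centred Catalan set depends polynomially on the width of the trapezoid, and he
expressed the degree and the leading coefficient through a skew Young diagram.
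His proof passes to truncated monotone triangles and uses Fischer's operator
formula. We prove the full theorem directly from the definitions. The main tool
is a non-negative statistic on columns whose total depends only on the centred
Catalan set. It bounds the number of non-zero central columns, and when the
bound is attained, these columns spell out a standard Young tableau.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{alternating sign matrices} (ASMs) of Mills, Robbins and Rumsey
\cite{MRR} share their enumeration formula with several other families of
objects. One of these families consists of the \emph{alternating sign
triangles} of Ayyer, Behrend and Fischer \cite{ABF}. Widening the triangle
leads to \emph{$(n,l)$-AS-trapezoids}, which have $n$ rows and a bottom row of
length $l+1$. Aigner \cite{Aigner0,Aigner} observed that the columns with sum
$1$ in such an array are described by a \emph{centred Catalan set} $S$, and he
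studied the number $w_l(S)$ of AS-trapezoids belonging to a given $S$. The set
$S$ determines a Motzkin path $\M(S)$, which gives a coarser refinement due to
Ayyer (see \cite{Aigner}), and a skew shape $\lambda(S)/\mu(S)$.

The purpose of this paper is a short proof of the following theorem. As usual,
$f^{\lambda/\mu}$ counts the standard Young tableaux of shape $\lambda/\mu$.

\begin{thm}[{\cite[Theorem 1.2]{Aigner}}]
\label{thm: main}
Let $S$ be a centred Catalan set with irreducible components $S_1,\ldots,S_k$.
Then $w_l(S)$ is given for all $l\geq 1$ by a polynomial in $l$. Its degree is
$|\lambda(S)/\mu(S)|=\ar(\M(S))$, and its leading coefficient is
\[
\prod_{i=1}^k\frac{f^{\lambda(S_i)/\mu(S_i)}}{|\lambda(S_i)/\mu(S_i)|!}.
\]
\end{thm}

The proof in \cite{Aigner}, which is the only proof of the full statement that
we know of, first reduces to irreducible sets by a splitting lemma. It then
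translates AS-trapezoids into truncated monotone triangles, called
$(\mathbf{s},\mathbf{t})$-trees. Fischer's operator formula
\cite{Fischer06,Fischer11,FischerAST} yields polynomiality and an upper bound
for the degree, an induction identifies this bound with the area, and the
leading coefficient is found by studying equivalence classes of trees.
Polynomiality is also noted in \cite[Section 2]{FischerASTZ}, again as a
consequence of the operator formula.

Our proof needs neither the splitting lemma, nor trees, nor the operator
formula, and it relies on no earlier result. We multiply each entry of a column
by its height above the bottom of that column and call the sum the
\emph{moment} of the column. Moments are non-negative integers, and summing by
rows shows that their total is $d=\ar(\M(S))$. Hence at most $d$ central
columns are non-zero. If exactly $d$ are, then each of them consists of a $1$
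directly above a $-1$, and such a column adds one cell to a Young diagram. All
other central columns are zero and can be placed freely, which produces the
polynomial.

Some ingredients are taken from earlier work. Disregarding the zero central
columns is Aigner's equivalence relation \cite[Section 4.2]{Aigner}, and it is
analogous to the usual treatment of the order polynomial of a poset
\cite[Section 3.12]{Stanley}. The description of $\lambda(S)/\mu(S)$ by two
lattice paths and the facts in Lemma~\ref{lem: shape} are also found in
\cite[Section 4.2]{Aigner}, as is a version of Lemma~\ref{lem: extremal} for
trees and irreducible $S$. Encoding an alternating sign array by its partial
sums goes back to \cite{MRR}; see \cite{Terwilliger} for a formulation with
chains of $0/1$-vectors. Our contribution is the moment argument, which gives
Lemma~\ref{lem: extremal} for every $S$ on the trapezoid itself, and the
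observation that the whole theorem follows from it.

Although we do not use it, we also include a brief proof of the other main
result of \cite{Aigner}.

\begin{prop}[{\cite[Proposition 1.1]{Aigner}}]
\label{prop: product}
For centred Catalan sets $S_1,S_2$ with $|S_1|=m+1$, and for Motzkin paths
$M_1,M_2$ with $M_1$ of length $m$, we have
\[
w_l(S_1\circ S_2)=w_l(S_1)\,w_{l+2m}(S_2),\qquad
w_l(M_1\circ M_2)=w_l(M_1)\,w_{l+2m}(M_2).
\]
\end{prop}

Section~\ref{sec: prelim} collects the definitions. In
Section~\ref{sec: columns} we introduce moments and, independently of them,
prove Proposition~\ref{prop: product}. Theorem~\ref{thm: main} is proved in
Section~\ref{sec: enumeration}.

\section{Preliminaries}
\label{sec: prelim}

Throughout, $n$ and $l$ are positive integers and $[n]=\{1,\ldots,n\}$. The
indicator vector of $X\subseteq[n]$ is written $\one_X\in\Z^n$.

\subsection{Centred Catalan sets and Motzkin paths}

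\begin{defi}
A subset $S$ of $\{-n,\ldots,n\}$ with $n+1$ elements is a \emph{centred
Catalan set} if
\[
h_i:=|S\cap\{-i,\ldots,i\}|-i-1\geq 0\qquad\text{for } 0\leq i\leq n.
\]
\end{defi}

For such a set we have $0\in S$, $h_0=h_n=0$ and
$h_i-h_{i-1}=|S\cap\{-i,i\}|-1$. The points $(i,h_i)$ therefore form a
\emph{Motzkin path} $\M(S)$ of length $n$, i.e., a path from $(0,0)$ to $(n,0)$
with steps $(1,1),(1,0),(1,-1)$ that never goes below the $x$-axis. The area
under it is $\ar(\M(S))=h_1+\cdots+h_n$.

If $|S_1|=m+1$, the \emph{concatenation} of $S_1$ and $S_2$ is
\[
S_1\circ S_2:=S_1\cup\{s-m: s\in S_2,\ s<0\}\cup\{s+m: s\in S_2,\ s>0\}.
\]
A centred Catalan set is \emph{irreducible} if it is not a concatenation.
Cutting $S$ at the indices $i$ with $h_i=0$ writes it as a concatenation
$S_1\circ\cdots\circ S_k$ of irreducible sets, its \emph{irreducible
components}. Motzkin paths are concatenated by joining them end to end, and
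their irreducible components are defined in the same way.

The sets $S$ with a given Motzkin path arise by choosing, independently for
each $i$, a subset of $\{-i,i\}$ whose size is prescribed by the $i$-th step.
In particular such sets exist, and those with path $M_1\circ M_2$ are exactly
the sets $S_1\circ S_2$ with $\M(S_1)=M_1$ and $\M(S_2)=M_2$.

\subsection{The skew shape of a centred Catalan set}

Let $s_1<\cdots<s_u<0<s_{u+1}<\cdots<s_n$ be the elements of $S$. The Young
diagrams in Theorem~\ref{thm: main} are
\[
\lambda(S):=(u+1-s_{u+1},\ldots,n-s_n)',\qquad
\mu(S):=(-s_1-u,\ldots,-s_u-1),
\]
where the prime denotes conjugation.

We recall the standard encoding of Young diagrams by subsets. Let
$X=\{x_1<\cdots<x_u\}\subseteq[n]$ have complement $\{y_1<\cdots<y_{n-u}\}$.
The \emph{path of $X$} leads from $(0,0)$ to $(n-u,u)$, and its $i$-th step
goes north if $i\in X$ and east otherwise. The cells of the rectangle
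$[0,n-u]\times[0,u]$ north-west of this path form a Young diagram $Y(X)$, and
every Young diagram in the rectangle arises from exactly one $X$. The $j$-th
row from the bottom has $x_j-j$ cells, and the $j$-th column from the left has
$u+j-y_j$ cells. Adding a cell exchanges a north step with the east step
following it. In other words,
\begin{equation}
\label{eq: cell}
\text{adding a cell to $Y(X)$ means replacing some $i\in X$ by
$i+1\in[n]\setminus X$.}
\end{equation}
Both of the sets
\[
L:=\{i\in[n]: -i\in S\},\qquad R:=\{i\in[n]: i\notin S\}
\]
have $u$ elements. Comparing rows gives $\mu(S)=Y(L)$, and comparing columns
gives $\lambda(S)=Y(R)$.

\begin{lem}
\label{lem: shape}
Let $S=S_1\circ\cdots\circ S_k$ be a centred Catalan set of size $n+1$. Then
$\mu(S)\subseteq\lambda(S)$, and
\begin{gather}
\label{eq: area}
|\lambda(S)/\mu(S)|=\ar(\M(S))=\binom{n+1}{2}-\sum_{s\in S}|s|,\\
\label{eq: factor}
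\frac{f^{\lambda(S)/\mu(S)}}{|\lambda(S)/\mu(S)|!}
=\prod_{i=1}^k\frac{f^{\lambda(S_i)/\mu(S_i)}}{|\lambda(S_i)/\mu(S_i)|!}.
\end{gather}
\end{lem}

\begin{proof}
We have $|L\cap[i]|-|R\cap[i]|=h_i\geq0$. So the path of $L$ stays weakly
north-west of the path of $R$, which means $\mu(S)\subseteq\lambda(S)$. Summing
over $i\in[n]$ gives
\[
\ar(\M(S))=\sum_{x\in L}(n+1-x)-\sum_{x\in R}(n+1-x)
=\sum_{x\in R}x-\sum_{x\in L}x.
\]
The right-hand side is $|Y(R)|-|Y(L)|$ by the formula for the row lengths, and
it is $\binom{n+1}{2}-\sum_{s\in S}|s|$ by the definition of $L$ and $R$.

The paths of $L$ and $R$ are obtained by joining the corresponding paths for
$S_1,\ldots,S_k$, and they meet after each piece. Hence $\lambda(S)/\mu(S)$
consists of translates of the shapes $\lambda(S_i)/\mu(S_i)$, no two of which
share a row or a column. To fill it in a standard way, we distribute the entries
among the $k$ pieces, which gives a multinomial coefficient, and fill each
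piece separately. This is \eqref{eq: factor}.
\end{proof}

\subsection{AS-trapezoids}

Consider an array of $n$ centred rows, numbered $1,\ldots,n$ from the bottom,
in which row $i$ has length $l+2i-1$. The $l-1$ columns in the middle are
called \emph{central}. The others are called \emph{outer} and are labelled
$-n,\ldots,-1,1,\ldots,n$ from left to right, as in \cite{FischerASTZ}. Thus
the lowest entry of the outer column $s$ lies in row $|s|$.

\begin{defi}
An integer array $A$ of this shape is an \emph{$(n,l)$-AS-trapezoid} if it
satisfies the following two conditions.
\begin{itemize}
\item \emph{Row condition.} In each row, all partial sums from the left are $0$
or $1$, and the total is $1$.
\item \emph{Column condition.} In each column, all partial sums from the top
are $0$ or $1$. For a central column, the total is $0$.
\end{itemize}
The set $\bS(A)$ consists of $0$ and the labels of the outer columns with sum
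$1$.
\end{defi}

The partial sums of a sequence lie in $\{0,1\}$ if and only if its non-zero
terms are $1,-1,1,\ldots$ in this order, so this agrees with the definition in
\cite{Aigner}. For a centred Catalan set $S$ of size $n+1$, the \emph{weight}
$w_l(S)$ counts the $(n,l)$-AS-trapezoids $A$ with $\bS(A)=S$. For a Motzkin
path $M$ we put $w_l(M):=\sum_{S:\,\M(S)=M}w_l(S)$.

\begin{ex}
\label{ex: trapezoid}
In the following $(4,4)$-AS-trapezoid, the central columns lie between the bars.
\[
\begin{array}{cccc|ccc|cccc}
0&1&0&0&0&0&0&0&0&0&0\\
 &0&0&0&0&1&0&0&0&0& \\
 & &0&0&0&0&0&0&1& & \\
 & & &1&0&-1&0&1& & &
\end{array}
\]
Its set is $S=\{-3,-1,0,1,2\}$. Here $(h_0,\ldots,h_4)=(0,1,1,1,0)$,
$L=\{1,3\}$, $R=\{3,4\}$ and $\lambda(S)/\mu(S)=(2,2)/(1)$.
\end{ex}

\section{The columns of AS-trapezoids}
\label{sec: columns}

\begin{defi}
Let $c$ be a column of an $(n,l)$-AS-trapezoid, with entries $c_b,\ldots,c_n$
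in the rows $b,\ldots,n$. Its \emph{moment} is
\[
\mom(c):=\sum_{i=b}^n(i-b)\,c_i.
\]
\end{defi}

In Example~\ref{ex: trapezoid}, column $-3$ has moment $1$, the middle column
has moment $2$, and all other moments vanish. For $1\leq i<n$, let
$v_i\in\Z^n$ be the column with $-1$ in row $i$, with $1$ in row $i+1$, and
with zeros elsewhere.

\begin{lem}
\label{lem: moment}
Let $S$ be a centred Catalan set and $A$ an $(n,l)$-AS-trapezoid with
$\bS(A)=S$.
\begin{enumerate}
\item The moments of the columns of $A$ add up to $\ar(\M(S))$.
\item The moment of a column is non-negative, and it is $0$ only if all entries
above the lowest one vanish. In particular, a non-zero central column has
moment at least $1$.
\item A central column of moment $1$ is one of $v_1,\ldots,v_{n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\mom(c)=\sum_i i\,c_i-b\sum_i c_i$ and sum over all columns. The first
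terms contribute $1+2+\cdots+n$, because every row has sum $1$. The term
$b\sum_i c_i$ is $|s|$ for an outer column $s\in S$ and is $0$ for every other
column. Now (1) follows from \eqref{eq: area}.

The partial sums $p_i:=c_i+\cdots+c_n$ lie in $\{0,1\}$, and
\[
\mom(c)=p_{b+1}+\cdots+p_n.
\]
Since central columns have sum $0$, this gives (2). For a central column of
moment $1$ we have $b=1$ and $p_1=0$, and exactly one of $p_2,\ldots,p_n$ is
$1$. If it is $p_{i+1}$, then $c=v_i$.
\end{proof}

The following proof is not needed in Section~\ref{sec: enumeration}. It uses
the same cut as \cite[Lemma 3.2]{Aigner}.

\begin{proof}[Proof of Proposition~\ref{prop: product}]
Let $A$ be an $(n,l)$-AS-trapezoid with $\bS(A)=S_1\circ S_2$. Let $A_1$
consist of its lowest $m$ rows and $A_2$ of the other rows. The entries of
$A_2$ add up to $n-m$. The outer columns $s$ with $|s|>m$ lie entirely in $A_2$
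and already contribute $n-m$. As no column of $A_2$ has negative sum, its
remaining $l+2m-1$ columns have sum $0$. Thus $A_2$ is an
$(n-m,l+2m)$-AS-trapezoid with set $S_2$. It also follows that the partial
column sums of $A_1$ agree with those of $A$, so $A_1$ is an
$(m,l)$-AS-trapezoid with set $S_1$.

Conversely, stacking any two such trapezoids gives an AS-trapezoid with set
$S_1\circ S_2$, because the central columns of the upper one have sum $0$. This
proves the first identity. Summing it over all $S_1,S_2$ with $\M(S_i)=M_i$
proves the second.
\end{proof}

\section{Polynomiality of the refined enumeration}
\label{sec: enumeration}

Fix a centred Catalan set $S$ of size $n+1$, and put
$d:=\ar(\M(S))=|\lambda(S)/\mu(S)|$.

\begin{defi}
An AS-trapezoid is \emph{reduced} if each of its central columns contains a
non-zero entry. For $j\geq0$, let $r_j$ be the number of reduced
$(n,j+1)$-AS-trapezoids $A$ with $\bS(A)=S$. These have $j$ central columns.
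\end{defi}

\begin{lem}
\label{lem: extremal}
We have $r_j=0$ for $j>d$, and $r_d=f^{\lambda(S)/\mu(S)}$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem: moment} to a trapezoid counted by $r_j$. Its moments
are non-negative and add up to $d$, and each of the $j$ central columns
contributes at least $1$. Hence $j\leq d$. If $j=d$, then all central columns
have moment $1$ and all outer columns have moment $0$. Therefore
\begin{itemize}
\item the central columns are $v_{i_1},\ldots,v_{i_d}$ from left to right, for
some $i_1,\ldots,i_d$;
\item the lowest entry of the outer column $s$ is $1$ if $s\in S$, and all
other entries of outer columns are $0$.
\end{itemize}
Every array of this form satisfies the column condition, has the column sums
prescribed by $S$, and has no zero central column. So $r_d$ counts the
sequences $(i_1,\ldots,i_d)$ for which the row condition holds.

To the left of the central columns, row $i$ contains a single $1$ if $i\in L$
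and only zeros otherwise. To their right, it contains a single $1$ if
$i\notin R$ and only zeros otherwise. The row condition therefore says
precisely that
\[
\one_L,\quad \one_L+v_{i_1},\quad\ldots,\quad \one_L+v_{i_1}+\cdots+v_{i_d}
\]
are $0/1$-vectors and that the last of them is $\one_R$.

Now $\one_X+v_i$ is a $0/1$-vector if and only if $i\in X$ and $i+1\notin X$,
and then it is the indicator vector of $X$ with $i$ replaced by $i+1$. By
\eqref{eq: cell}, our sequences correspond bijectively to the ways of growing
$Y(L)=\mu(S)$ into $Y(R)=\lambda(S)$ one cell at a time. These are the standard
Young tableaux of shape $\lambda(S)/\mu(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Inserting or deleting a zero central column affects neither the row and column
conditions nor the set $\bS(A)$. An $(n,l)$-AS-trapezoid with exactly $j$
non-zero central columns is therefore the same as a reduced
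$(n,j+1)$-AS-trapezoid together with a choice of $j$ of the $l-1$ central
positions. By Lemma~\ref{lem: extremal},
\begin{equation}
\label{eq: expansion}
w_l(S)=\sum_{j=0}^{d}r_j\binom{l-1}{j}\qquad\text{for all } l\geq1,
\end{equation}
where $r_d=f^{\lambda(S)/\mu(S)}>0$. This is a polynomial in $l$ of degree $d$
with leading coefficient $f^{\lambda(S)/\mu(S)}/d!$, which is the asserted
product by \eqref{eq: factor}.
\end{proof}

\begin{ex}
For $S=\{-3,-1,0,1,2\}$ we have $d=3$. The two standard Young tableaux of shape
$(2,2)/(1)$ correspond to the chains
\[
\{1,3\}\to\{2,3\}\to\{2,4\}\to\{3,4\},\qquad
\{1,3\}\to\{1,4\}\to\{2,4\}\to\{3,4\},
\]
and so to the central columns $v_1,v_3,v_2$ and $v_3,v_1,v_2$. The first choice
gives
\[
\begin{array}{cccc|ccc|cccc}
0&0&0&0&0&1&0&0&0&0&0\\
 &1&0&0&0&-1&1&0&0&0& \\
 & &0&0&1&0&-1&0&1& & \\
 & & &1&-1&0&0&1& & &
\end{array}.
\]
The leading coefficient $2/3!$ agrees with the value
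$w_l(S)=\frac16(l+1)(l+6)(2l+7)$ listed in \cite[Appendix A]{Aigner}.
\end{ex}

The leading coefficients in Theorem~\ref{thm: main} are positive. Summing over
all $S$ with $\M(S)=M$ therefore recovers the version for Motzkin paths.

\begin{cor}[{\cite[Section 4.2]{Aigner}}]
If $M$ is a Motzkin path with irreducible components $M_1,\ldots,M_k$, then
$w_l(M)$ is a polynomial in $l$. It has degree $\ar(M)$ and leading coefficient
\[
\prod_{i=1}^k\frac{1}{\ar(M_i)!}\sum_{S:\,\M(S)=M_i}f^{\lambda(S)/\mu(S)}.
\]
\end{cor}

\begin{rem}
Let $Q$ be an indeterminate, and give an AS-trapezoid with $p$ entries equal to
$-1$ the weight $Q^p$. Zero columns do not change this weight, so
\eqref{eq: expansion} also holds for the weighted counts. Every trapezoid
counted by $r_d$ has weight $Q^d$. Hence Theorem~\ref{thm: main} remains true
for the weighted enumeration, with the leading coefficient multiplied by $Q^d$.
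\end{rem}

\end{document}
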